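\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\PP{\mathbb P}
\def\AA{\mathbb A}
\def\cF{\mathcal F}
\def\cM{\mathcal M}
\def\cZ{\mathcal Z}
\def\Ind{\operatorname{Ind}}
\def\des{\operatorname{des}}
\def\rk{\operatorname{rk}}

\title{\sf Quasi-Symmetric Functions and Polymatroids:\\
Unimodality for Minkowski Sums of Simplices\\
and Multiplicity-Free Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Ehrhart $h^*$-vector of every Minkowski sum of
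coordinate simplices is unimodal. The same holds for every
multiplicity-free subvariety of a product of projective spaces, and for
every simplicially positive line bundle on a matroid. These statements
follow from a quadratic inequality for the enumeration of integer
matrices whose row sums are independent in a polymatroid. We obtain it by
integrating the quasi-symmetric generating function of these matrices
over a permutohedral variety, and applying the Hodge index theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega$ be a polynomial of degree $n$. Its \emph{$h$-vector} is
defined by
\begin{equation}\label{eq:h}
 \sum_{m\ge0}\Omega(m)t^m=\frac{h_0+h_1t+\cdots+h_nt^n}{(1-t)^{n+1}}\,,
\end{equation}
and we set $h_k=0$ for the other values of $k$. If $\Omega(m)=f(1^m)$
for a homogeneous quasi-symmetric function $f$ of degree $n$, then $h_k$
is the sum of the coefficients in $f$ of the fundamental functions $F_I$
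with $\ell(I)=k$. For the $0$-Hecke modules $M_P$ attached to posets by
Duchamp, Hivert and Thibon \cite{DHT}, it counts composition factors, or
equivalently linear extensions with a given number of descents.

Several long-standing conjectures assert that such vectors are unimodal.
Those of Neggers and Stanley concern posets (their original form, on real
zeros, is false \cite{Bra}). That of De Loera, Haws and K\"oppe \cite{DHK}
concerns matroid polytopes, and the same question can be asked for all
lattice generalized permutohedra. A common explanation had been expected
from commutative algebra \cite{St}. However, Ferroni \cite{Fe} has
recently found smooth polytopes with regular unimodular flag
triangulations whose $h^*$-vectors are not unimodal. Positive results must
therefore use some finer structure.

Here this structure will be a polymatroid $\rho$ on $[r]=\{1,\dots,r\}$.
Let $\Omega_\rho(m)$ be the number of $r\times m$ matrices over $\N$ in
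which, for each $J\subseteq[r]$, the entries of the rows indexed by $J$
add up to at most $\rho(J)$.

\begin{theorem}\label{thm:main}
For every polymatroid $\rho$ of rank $n$, the $h$-vector of
$\Omega_\rho$ is unimodal. Moreover, for all $k$,
\begin{equation}\label{eq:main}
 (n+3)\,h_{k-1}h_{k+1}\ \le\ h_k\bigl(h_{k-1}+(n+1)h_k+h_{k+1}\bigr).
\end{equation}
\end{theorem}

The following polynomials are all of the form $\Omega_\rho$ (see
Section~\ref{sec:app}).

\begin{center}
{\footnotesize
\begin{tabular}{|c|c|c|}
\hline
Object & Polynomial & Examples\\
\hline\hline
Minkowski sum of coordinate simplices & Ehrhart & hypergraphic polytopes, nestohedra\\
\hline
Multiplicity-free variety & Hilbert & closures of linear spaces\\
\hline
Simplicially positive bundle on a matroid & Snapper & wonderful varieties\\
\hline
\end{tabular}}
\end{center}

The closest earlier result is due to Eur and Larson \cite{EL2}, who
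proved that the $h^*$-vector of a simplicially positive bundle is a
Macaulay vector. This does not imply unimodality. Real-rootedness is known
for products of simplices \cite{Si}, for zonotopes \cite{BJM}, and under
the hypotheses that give ``magic positivity'' \cite{Li,Mag}. Among matroid
polytopes, the hypersimplices have been settled by Adiprasito and Zhang
\cite{AZ}. We do not prove the conjectures for arbitrary posets or matroid
polytopes, the latter being in general only \emph{signed} sums of
simplices. Note also that (\ref{eq:main}) does not imply log-concavity.

Our starting point is a theorem of Nadeau and Tewari \cite{NT}, extending
a formula of Klyachko \cite{Kl}, which expresses $h_k$ as an integral over
the permutohedral variety of dimension $n$. We work instead in dimension
$n+2$. There, the generating function of our matrices turns out to be the
class of a surface, on which the intersection numbers of two consecutive
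hypersimplices involve only $h_{k-1}$, $h_k$ and $h_{k+1}$.

The surface is defined by generic equations with prescribed monomials on a
linear space. It therefore has a tropical counterpart when $\rho$ is not
realizable, and the Hodge theory of matroids \cite{AHK,ADH} applies. The
passage from realizable to arbitrary objects by valuativity is modelled on
\cite{BEST,EL2}.

\section{Background}

\subsection{Polymatroids}\label{sec:poly}

A \emph{polymatroid} on $[r]$ is a nondecreasing submodular function
$\rho:2^{[r]}\to\N$ with $\rho(\emptyset)=0$. Its rank is $n=\rho([r])$.
For $a\in\N^r$, write $a(J)=\sum_{i\in J}a_i$ and $|a|=a([r])$. The set of
\emph{independent vectors} is
\[
 \Ind(\rho)=\{a\in\N^r\mid a(J)\le\rho(J)\text{ for all }J\subseteq[r]\},
\]
and the \emph{bases} are those with $|a|=n$. A set $J$ is \emph{tight} for
$a\in\Ind(\rho)$ if $a(J)=\rho(J)$. By submodularity, tight sets are
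closed under union and intersection.

Let $E=E_1\sqcup\dots\sqcup E_r$ with $|E_i|=n+1$, and set
$E_J=\bigcup_{i\in J}E_i$. The \emph{multisymmetric lift} of $\rho$ is the
matroid $M$ on $E$ in which $K$ is independent if and only if
$(|K\cap E_i|)_i\in\Ind(\rho)$. It satisfies $\rk_M(E_J)=\rho(J)$. Each
$E_i$ is dependent, so by symmetry each element lies in a circuit. Hence
the dual matroid $M^*$ has no loop. If $\rho$ is realizable over $\C$, so
is $M$.

A function of polymatroids, or of matroids, is \emph{valuative} if it
respects the linear relations between the indicator functions of base
polytopes. For fixed $r$ and $n$, we shall use the following facts
\cite{DF,EL1}, in the form given in \cite[\S\S2.1--2.2]{EL2}.
\begin{itemize}
\item[(V1)] A valuative function of the lift $M$ is a valuative function
of $\rho$.
\item[(V2)] For each $m$, the number
$\sum_{a\in\Ind(\rho)}\prod_i\binom{m+a_i-1}{a_i}$ is a valuative function
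of $\rho$.
\item[(V3)] Two valuative functions which agree on the polymatroids
realizable over $\C$ are equal.
\end{itemize}

\subsection{The permutohedral variety}

Fix a generic flag $L_1\subset\dots\subset L_N=\C^N$. The
\emph{permutohedral variety} $\Pi_N$ is the closure of its orbit under the
diagonal torus. It is smooth and projective, of dimension $N-1$. Let
$\cF_j$ be the tautological bundle of rank $j$, whose fibre at
$z\in(\C^*)^N/\C^*$ is $zL_j$, and put
\[
 x_j=c_1\bigl((\cF_j/\cF_{j-1})^*\bigr),\qquad
 \omega_j=x_1+\dots+x_j=c_1(\det\cF_j^*).
\]
The bundle $\det\cF_j^*$ is generated by the Pl\"ucker coordinates. On the
torus, these are nonzero multiples of the squarefree monomials of degree
$j$ in $z_1,\dots,z_N$.

By localization, the integral over $\Pi_N$ of a homogeneous polynomial $f$
of degree $N-1$ in the $x_j$ is Postnikov's divided symmetrization
$\sum_{\sigma\in\mathfrak S_N}\sigma\bigl(f/\prod_{j<N}(x_j-x_{j+1})\bigr)$.
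If $f$ is a homogeneous quasi-symmetric function of degree $N-1$ and
$0\le m\le N$, then by \cite[Theorem 1.1]{NT},
\begin{equation}\label{eq:NT}
 \int_{\Pi_N}f(x_1,\dots,x_m)=[t^m]\,(1-t)^N\sum_{j\ge0}f(1^j)t^j .
\end{equation}
We need a version with one distinguished variable.

\begin{lemma}\label{lem:NT}
Let $f(X;\delta)\in QSym[\delta]$ be homogeneous of degree $N-1$, where
$\deg\delta=1$. For $0\le m<N$,
\[
 \int_{\Pi_N}f(x_1,\dots,x_m;x_{m+1})
 =[t^m]\,(1-t)^N\sum_{j\ge0}f(1^j;1)\,t^j .
\]
\end{lemma}

\begin{proof}
We may take $f=M_I\delta^p$, where $M_I$ is a monomial quasi-symmetric
function. For $p=0$ this is (\ref{eq:NT}). For $p>0$, let $I'$ be obtained
by appending the part $p$ to $I$. Then
\[
 M_I(x_1,\dots,x_m)\,x_{m+1}^p
 =M_{I'}(x_1,\dots,x_{m+1})-M_{I'}(x_1,\dots,x_m).
\]
If $l=\ell(I)$, then $\sum_jM_{I'}(1^j)t^j=t^{l+1}/(1-t)^{l+2}$. By
(\ref{eq:NT}), the integral is
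\[
 [t^m]\,(t^{-1}-1)(1-t)^N\frac{t^{l+1}}{(1-t)^{l+2}}
 =[t^m]\,(1-t)^N\sum_{j\ge0}M_I(1^j)t^j .\qedhere
\]
\end{proof}

\subsection{Bergman fans}\label{sec:berg}

Let $\cM$ be a loopless matroid of rank $d+1$, whose elements are regarded
as variables. A \emph{support} will be a finite nonempty set of monomials
of the same degree in these variables. Given supports $A_1,\dots,A_d$,
choose a smooth projective fan refining the braid fan and the normal fans
of their Newton polytopes. Each $A_i$ defines a nef divisor on its toric
variety. We denote by $\deg_\cM(A_1,\dots,A_d)$ the degree of their
product on the subdivided Bergman fan of $\cM$. It has the following
properties.
\begin{itemize}
\item[(B1)] If $\cM$ is the matroid of the coordinate functions on a
complex linear space $\Lambda$, then $\deg_\cM(A_1,\dots,A_d)$ is the
number of points of $\PP(\Lambda)$, with no zero coordinate, which solve a
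generic system of equations with supports $A_1,\dots,A_d$.
\item[(B2)] For any supports $A,A',A_3,\dots,A_d$,
\[
 \deg_\cM(A,A',A_3,\dots,A_d)^2\ge
 \deg_\cM(A,A,A_3,\dots,A_d)\,\deg_\cM(A',A',A_3,\dots,A_d).
\]
\item[(B3)] Extended by zero to matroids with loops,
$\cM\mapsto\deg_\cM(A_1,\dots,A_d)$ is valuative.
\end{itemize}
Property (B1) expresses that the Bergman fan is the tropicalization of
$\PP(\Lambda)$, see \cite{MS}. Property (B2) is the Hodge--Riemann relation
in degree one, passed to the limit from ample to nef classes. This relation
holds on the Bergman fan by \cite{AHK}, and on our subdivision by
\cite[Theorem 1.6]{ADH}. Property (B3) is the valuativity of the Bergman
class \cite[\S7]{BEST}.

\section{Matrices with independent row sums}

\subsection{The generating function}

Let $S_a$ denote the complete symmetric function of degree $a$.

\begin{definition}
The \emph{generating function} of a polymatroid $\rho$ of rank $n$ is
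\[
 \Gamma_\rho(X;\delta)=\sum_{a\in\Ind(\rho)}
 \delta^{\,n-|a|}S_{a_1}(X)\cdots S_{a_r}(X).
\]
\end{definition}

It enumerates by column sums the matrices with independent row sums, and
\[
 \Omega_\rho(m)=\Gamma_\rho(1^m;1)
 =\sum_{a\in\Ind(\rho)}\prod_{i=1}^r\binom{m+a_i-1}{a_i}.
\]
This is a polynomial of degree $n$, with $\Omega_\rho(0)=1$.

\subsection{Descents and $0$-Hecke modules}

We use a polymatroid form of Tutte's internal activity, as in \cite{Ka}.
For a basis $b$, let $T_i(b)$ be the smallest tight set containing $i$.
Call $j$ \emph{passive} if $j\in T_i(b)$ for some $i<j$, and \emph{active}
otherwise. For each $b$, fix a total order on $\{0,1,\dots,r\}$ in which
the passive letters precede $0$ and the active letters follow $0$.

\begin{proposition}\label{prop:des}
The entry $h_k$ of the $h$-vector of $\Omega_\rho$ is the number of words
$w$ on $[r]$ whose evaluation is a basis $b$, and such that $0w$ has $k$
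descents for the order attached to $b$. The set of $k$ with $h_k>0$ is an
interval containing $0$.
\end{proposition}

\begin{proof}
Given $a\in\Ind(\rho)$, increase $a_1$ as much as possible within
$\Ind(\rho)$, then $a_2$, and so on. At the end every index lies in a tight
set, so the result is a basis. It is a given basis $b$ if and only if
$a\le b$ and, for each $i$, the vector $(b_1,\dots,b_i,a_{i+1},\dots,a_r)$
has a tight set containing $i$. Now a set is tight for this vector exactly
when it is tight for $b$ and its elements $j>i$ satisfy $a_j=b_j$. Hence
$a$ leads to $b$ if and only if $a\le b$, with equality at the passive
indices. Summing over these $a$, we get
\[
 \Omega_\rho(m)=\sum_b\ \prod_{i\text{ active}}\binom{m+b_i}{b_i}
 \prod_{i\text{ passive}}\binom{m+b_i-1}{b_i}.
\]
The term indexed by $b$ counts the matrices with row sums $b$ and columns
$0,\dots,m$ whose column $0$ vanishes in the passive rows. Read each column
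as a nondecreasing word, and concatenate. We obtain a word $w$ of
evaluation $b$, with a nondecreasing sequence of column indices
$0=c_0\le c_1\le\dots\le c_n\le m$ which increases strictly at the descents
of $0w$. This is a bijection, and there are $\binom{m-\des(0w)+n}{n}$ such
sequences for each $w$. This proves the first assertion.

Exchanging two adjacent letters changes the number of descents by at most
one, and $\des(0w)\le1$ if $w$ is nondecreasing. The values taken for a
given $b$ therefore form an interval containing $0$ or $1$. As $h_0=1$, the
second assertion follows.
\end{proof}

\begin{remark}
The standardized words $0w$ of a given basis $b$ are the linear extensions
of a poset $P_b$, made of chains placed above a least element. By
\cite[\S3.9]{DHT}, $h_k$ is the number of composition factors of the
$H_{n+1}(0)$-module $\bigoplus_bM_{P_b}$ indexed by compositions of length
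$k+1$.
\end{remark}

\begin{example}\label{ex:hex}
Let $r=3$ and $\rho(J)=\min(|J|,2)$. The bases $110$, $101$, $011$ have
passive sets $\emptyset$, $\{3\}$, $\{2,3\}$. Thus
$\Omega_\rho(m)=(m+1)^2+m(m+1)+m^2$, which is the Ehrhart polynomial of a
hexagon, and the numerator of (\ref{eq:h}) is $(1+t)+2t+(t+t^2)$.
\end{example}

\subsection{A quadratic form}

From now on, $N=n+3$. Given a polynomial $\Omega$ of degree $n$ and an
integer $m$, put
\begin{equation}\label{eq:q}
 q(c,c')=[t^m]\,(1-t)^N\sum_{j\ge0}(j+c)(j+c')\,\Omega(j)\,t^j .
\end{equation}

\begin{lemma}\label{lem:form}
Let $m=k+1$. The inequality $q(0,1)^2\ge q(0,0)\,q(1,1)$ is equivalent to
{\rm(\ref{eq:main})}.
\end{lemma}

\begin{proof}
The operator $t\frac{d}{dt}+c$ sends $\sum_jh_jt^j/(1-t)^{d+1}$ to
$\sum_jh'_jt^j/(1-t)^{d+2}$, where
\[
 h'_j=(j+c)h_j+(d+2-j-c)h_{j-1}.
\]
Apply it twice, and set $u=m+c$, $v=N-u$. We find
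\[
 q(c,c)=u^2h_{k+1}+(2uv-u-v)h_k+v^2h_{k-1}.
\]
Since $u+v=(u+v)^2/N$, this is the value at $(u,v)$ of the quadratic form
with matrix
\[
 Q=\begin{pmatrix}
 h_{k+1}-h_k/N&(1-1/N)h_k\\ (1-1/N)h_k&h_{k-1}-h_k/N
 \end{pmatrix}.
\]
The function $q$ is symmetric and affine in each argument. Hence
$(q(c,c'))_{c,c'\in\{0,1\}}$ is the Gram matrix of this form on the
independent vectors $(m,N-m)$ and $(m+1,N-m-1)$. Its determinant has the
sign of
\[
 N\det Q=Nh_{k-1}h_{k+1}-h_k\bigl(h_{k-1}+(N-2)h_k+h_{k+1}\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:uni}
A finite nonnegative sequence whose support is an interval, and which
satisfies {\rm(\ref{eq:main})} for all $k$, is unimodal.
\end{lemma}

\begin{proof}
Suppose that $h_{k-1}>h_k>0$. Then (\ref{eq:main}) gives
\[
 h_{k+1}\le h_k\,\frac{h_{k-1}+(n+1)h_k}{(n+3)h_{k-1}-h_k}<h_k,
\]
since the denominator exceeds the numerator by $(n+2)(h_{k-1}-h_k)$. So
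after its first strict decrease, the sequence keeps decreasing until it
vanishes.
\end{proof}

\section{Realizable polymatroids}\label{sec:real}

In this section, $\rho$ is realizable over $\C$. Let $W\subseteq\C^E$ be
the orthogonal complement of a realization of its lift $M$. It has
codimension $n$, realizes $M^*$, and satisfies
\begin{equation}\label{eq:nullity}
 \dim(W\cap\C^K)=|K|-\rk_M(K)\qquad(K\subseteq E).
\end{equation}
Since $M^*$ is loopless, $W$ lies in no coordinate hyperplane.

\subsection{The closure of a linear space}

Let $\widehat W\subseteq\bigoplus_i(\C^{E_i}\oplus\C)$ be the closure of
the set of points $(y_i,s_i)_i$ such that all $s_i\ne0$ and
$(y_i/s_i)_i\in W$. It is irreducible, of codimension $n$. Let the torus
$(\C^*)^r\times\C^*$, with characters $\xi_1,\dots,\xi_r,\delta$, act with
weight $\xi_i$ on $y_i$ and $\xi_i-\delta$ on $s_i$. It preserves
$\widehat W$, which therefore has an equivariant class
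$[\widehat W]\in\Z[\xi_1,\dots,\xi_r,\delta]$, homogeneous of degree $n$.
Define
\[
 g_0(\xi)=1,\qquad g_a(\xi)=\xi^{a-1}(\xi-\delta)\quad(a\ge1).
\]
For closures in a product of projective lines, computations of the
following kind are due to Ardila and Boocher \cite{AB}.

\begin{proposition}\label{prop:class}
We have
\[
 [\widehat W]=\sum_{a\in\Ind(\rho)}
 \delta^{\,n-|a|}g_{a_1}(\xi_1)\cdots g_{a_r}(\xi_r).
\]
\end{proposition}

\begin{proof}
Since $g_a$ is monic of degree $a$, we can write
$[\widehat W]=\sum_{|a|\le n}\gamma_a\prod_ig_{a_i}(\xi_i)$ with
$\gamma_a\in\Z[\delta]$. Let $P=\prod_i\PP(\C^{E_i}\oplus\C)$, with the
action of the last factor $\C^*$. The image of $[\widehat W]$ in
$H^*_{\C^*}(P)$ is the class of the closure $\overline W$ of $W$ in $P$.

Choose subsets $K_i\subseteq E_i$ with $|K_i|=a_i$. Put $K=\bigcup_iK_i$
and $P_a=\prod_i\PP(\C^{K_i}\oplus\C)$. The equivariant cohomology of the
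$i$th factor of $P_a$ is $\Z[\delta,\xi_i]/(g_{a_i+1}(\xi_i))$, and the
integral of $g_p(\xi_i)$ over it is $1$ if $p=a_i$ and $0$ otherwise. Thus
\begin{equation}\label{eq:gamma}
 \gamma_a=\int_{P_a}[\overline W]
 =\int_P[\overline W]\prod_i\xi_i^{\,n+1-a_i}.
\end{equation}

Suppose first that $a\in\Ind(\rho)$, so that $W\cap\C^K=0$. We claim that
$\overline W$ meets $P_a$ only at the origin of $\C^E$. Another common
point would be the limit of a sequence $w^{(\nu)}\in W$ tending to
infinity. We may assume that $w^{(\nu)}/\|w^{(\nu)}\|$ tends to some
nonzero $w\in W$. If the block $w_i$ is nonzero, the $i$th component of the
limit point is $[w_i:0]$, so that $w_i\in\C^{K_i}$. Hence
$w\in W\cap\C^K$, a contradiction. By the claim, only the origin
contributes to the localization formula on $P_a$. All the tangent weights
there are equal to $\delta$, and $W$ is linear of codimension $n$.
Therefore $\gamma_a=\delta^n/\delta^{|a|}$.

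Suppose now that $a(J)>\rho(J)$ for some $J$. Let $\pi$ be the projection
of $P$ which forgets the factors indexed by $J$. The equivariant class
$\prod_{i\in J}\xi_i^{\,n+1-a_i}\cap[\overline W]$ is supported on
$\overline W$ and has dimension $|E\setminus E_J|-n+a(J)$. On the other
hand, by (\ref{eq:nullity}),
\[
 \dim\pi(\overline W)=\dim W-\dim(W\cap\C^{E_J})
 =|E\setminus E_J|-n+\rho(J),
\]
which is smaller. The direct image of this class under $\pi$ is thus zero,
and $\gamma_a=0$ by (\ref{eq:gamma}) and the projection formula.
\end{proof}

\subsection{A system of equations}\label{sec:system}

Fix $m$ with $2\le m\le n$, and a linear form $\lambda$ on $L_{m+1}$ with
kernel $L_m$. Our unknowns are
\[
 z\in\C^N,\qquad w\in W,\qquad v_1,\dots,v_r\in L_{m+1}.
\]
We give $v_i$ the coordinates $v_{i1},\dots,v_{iN}$ and
$v_{i0}=\lambda(v_i)$. Let $U$ be the loopless matroid of these $N+1$
linear forms on $L_{m+1}$. The unknowns range over a linear space
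$\Lambda$ whose matroid is
\begin{equation}\label{eq:M}
 \cM(\rho)=B_N\oplus M^*\oplus U^{\oplus r},
\end{equation}
where $B_N$ is the free matroid. For $c,c'\in\{0,1\}$, consider the system
\begin{align}
 v_{i0}&=\kappa_iz_N&&(i\in[r]),\label{eq:s1}\\
 \sum_{j=1}^N\alpha_{ipj}\,z_jv_{ij}&=0&&(i\in[r],\ p\in[m]),\label{eq:s2}\\
 \sum_{j=1}^N\beta_{ej}\,z_jv_{ij}&=w_ev_{i0}&&(i\in[r],\ e\in E_i),\label{eq:s3}\\
 \varphi(z)=\varphi'(z)&=0,\label{eq:s4}
\end{align}
where $\varphi$ and $\varphi'$ are linear combinations of the squarefree
monomials of degrees $m+c$ and $m+c'$. There are
$r+rm+|E|+2=\dim\PP(\Lambda)$ equations.

\begin{proposition}\label{prop:count}
For generic coefficients, the number of solutions in $\PP(\Lambda)$ with no
zero coordinate is the number $q(c,c')$ attached to $\Omega_\rho$ by
{\rm(\ref{eq:q})}.
\end{proposition}

\begin{proof}
Equation (\ref{eq:s1}) only fixes the scale of $v_i$, and (\ref{eq:s3})
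determines $w$. So we may take as unknowns a point $z\in(\C^*)^N/\C^*$ and
the lines spanned by the vectors $f_i=zv_i\in zL_{m+1}$. We compactify this
space as the fibre product $Y$ over $\Pi_N$ of $r$ copies of the bundle of
lines $\PP(\cF_{m+1})$. It has dimension $n+2+rm$. Let $\xi_i$ be the first
Chern class of the dual $\mathcal O_i(1)$ of the $i$th tautological line
bundle, and let $\delta=x_{m+1}$.

The image $s_i$ of $f_i$ in $\mathcal D=\cF_{m+1}/\cF_m$ is a section of
$\mathcal D\otimes\mathcal O_i(1)$, of class $\xi_i-\delta$. Over the
torus, $\lambda\circ z^{-1}$ trivializes $\mathcal D$, and $s_i$ becomes
$v_{i0}$. Write $\alpha_if_i\in\C^m$ and $\beta_if_i\in\C^{E_i}$ for the
left-hand sides of (\ref{eq:s2}) and (\ref{eq:s3}). Regard $\varphi$ and
$\varphi'$ as sections of $\det\cF_{m+c}^*$ and $\det\cF_{m+c'}^*$. Let
$\AA$ be the vector space of coefficients $(\alpha,\beta,\varphi,\varphi')$,
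and define $\cZ\subseteq Y\times\AA$ by
\[
 \alpha_if_i=0\quad(i\in[r]),\qquad
 (\beta_if_i,s_i)_i\in\widehat W,\qquad \varphi=\varphi'=0.
\]

On the principal bundle over $Y\times\AA$ obtained by choosing nonzero
vectors $f_i$, and bases of $\mathcal D$ and of the two determinant lines,
the map
\[
 \bigl((\alpha_if_i,\ \beta_if_i,\ s_i)_i,\ \varphi,\ \varphi'\bigr)
\]
is a submersion to a vector space. Indeed, the coefficients can move all
its components other than the $s_i$ freely, and $s_i$ is a nonzero linear
form in $f_i$. Consequently $\cZ$ is reduced, of pure codimension
$rm+n+2=\dim Y$, and its class is
\begin{equation}\label{eq:Z}
 (\xi_1\cdots\xi_r)^m\,[\widehat W]\,\omega_{m+c}\,\omega_{m+c'}.
\end{equation}

As a submersion is open, the part of $\cZ$ where all $s_i\ne0$ is dense.
Over the open set $\{\text{all }s_i\ne0\}$ of $Y$, the conditions on the
coefficients are linear of constant rank, so this part is a vector bundle.
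Hence $\cZ$ is irreducible. Let $\cZ^\circ$ be the open subset where the
point of $\Pi_N$ lies in the torus, and no $v_{ij}$ or $w_e$ vanishes. It
is nonempty, because $\beta$ can be chosen to give any $w\in W$, and $W$
lies in no coordinate hyperplane. So
$\dim(\cZ\setminus\cZ^\circ)<\dim\AA$, and a generic fibre of the proper
map $\cZ\to\AA$ is a finite reduced subset of $\cZ^\circ$. The number of
solutions is therefore the integral of (\ref{eq:Z}) over $Y$.

Integration along the fibres of $\PP(\cF_{m+1})$ sends $\xi^{m+a}$ to
$S_a(x_1,\dots,x_{m+1})$. With $S_{-1}=0$, it thus sends $\xi^mg_a(\xi)$ to
\[
 S_a(x_1,\dots,x_{m+1})-x_{m+1}S_{a-1}(x_1,\dots,x_{m+1})
 =S_a(x_1,\dots,x_m).
\]
By Proposition \ref{prop:class}, our integral equals
\[
 \int_{\Pi_N}\Gamma_\rho(x_1,\dots,x_m;x_{m+1})\,\omega_{m+c}\,\omega_{m+c'}.
\]
We conclude by Lemma \ref{lem:NT}, applied to
$f=\Gamma_\rho\cdot(S_1+c\delta)(S_1+c'\delta)$.
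\end{proof}

\begin{example}
For the polymatroid of Example \ref{ex:hex}, we have $N=5$, $m=2$ and
$\Gamma_\rho=3S_1^2+3S_1\delta+\delta^2$. The surface in $\Pi_5$ has class
$\omega_2^2+\omega_2\omega_3+\omega_3^2$, and
$q(0,0)=q(1,1)=41$, $q(0,1)=44$.
\end{example}

\section{Arbitrary polymatroids}

The matroid $\cM(\rho)$ of (\ref{eq:M}) is defined, and loopless, for every
polymatroid $\rho$ of rank $n$ on $[r]$. The supports of the equations
(\ref{eq:s1})--(\ref{eq:s4}) do not depend on $\rho$. Let $D_\rho(c,c')$
be the value of $\deg_{\cM(\rho)}$ on these supports.

\begin{proposition}\label{prop:trop}
For every polymatroid $\rho$, every $m$ with $2\le m\le n$, and
$c,c'\in\{0,1\}$, we have $D_\rho(c,c')=q(c,c')$.
\end{proposition}

\begin{proof}
The base polytope of $\cM(\rho)$ is obtained from that of $M$ by a central
symmetry, followed by a product with a fixed polytope. Both operations
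preserve linear relations between indicator functions. By (B3) and (V1),
$D_\rho(c,c')$ is thus a valuative function of $\rho$. By (V2), so is
$q(c,c')$, which is a linear combination of values of $\Omega_\rho$. The
two functions agree on realizable polymatroids by (B1) and Proposition
\ref{prop:count}. They are therefore equal by (V3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The $h_k$ are nonnegative by Proposition \ref{prop:des}. Unless
$1\le k\le n-1$, the left-hand side of (\ref{eq:main}) is zero and there is
nothing to prove. For $k$ in this range, take $m=k+1$. Applying (B2) to the
two supports in (\ref{eq:s4}), we get
\[
 D_\rho(0,1)^2\ge D_\rho(0,0)\,D_\rho(1,1).
\]
By Proposition \ref{prop:trop} and Lemma \ref{lem:form}, this is
(\ref{eq:main}). Unimodality now follows from Proposition \ref{prop:des}
and Lemma \ref{lem:uni}.
\end{proof}

\section{Applications}\label{sec:app}

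For $y\in\N^r$, put
\begin{equation}\label{eq:weights}
 \Omega_{\rho,y}(m)=\sum_{a\in\Ind(\rho)}\prod_{i=1}^r
 \binom{y_im+a_i-1}{a_i}.
\end{equation}
Replace each $i$ by $y_i$ copies, and give to a set of copies the rank of
the corresponding subset of $[r]$. This defines a polymatroid $\rho'$, and
$\Omega_{\rho,y}=\Omega_{\rho'}$ by Vandermonde's identity. Theorem
\ref{thm:main} therefore applies to $\Omega_{\rho,y}$, with $n$ equal to
its degree.

\subsection{Minkowski sums of simplices}

For $\emptyset\ne I\subseteq[d]$, let $\Delta_I\subset\mathbb R^d$ be the
convex hull of the unit vectors indexed by $I$.

\begin{corollary}
Let $P=\sum_Iy_I\Delta_I$ with $y_I\in\N$. The $h^*$-vector of $P$ is
unimodal, and satisfies {\rm(\ref{eq:main})} with $n=\dim P$.
\end{corollary}

\begin{proof}
Postnikov's formula \cite[\S11]{Po}, in the form of
\cite[Corollary 7.5]{LLPP} for the free matroid, states that the number of
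lattice points of $mP$ is $\sum_a\prod_I\binom{y_Im+a_I-1}{a_I}$. The sum
is over the families $(a_I)$ of nonnegative integers such that
$\sum_{I\in\mathcal I}a_I<|\bigcup_{I\in\mathcal I}I|$ for every nonempty
collection $\mathcal I$. These are the independent vectors of a polymatroid
\cite[\S2.4]{EL2}, so the Ehrhart polynomial has the form
(\ref{eq:weights}).
\end{proof}

This covers all hypergraphic polytopes, in particular nestohedra, graph
associahedra and Pitman--Stanley polytopes, with arbitrary nonnegative
integer weights.

\subsection{Multiplicity-free varieties and matroids}

An irreducible subvariety of a product of $r$ projective spaces is
\emph{multiplicity-free} if all its multidegrees are $0$ or $1$. For a
loopless matroid, a \emph{simplicially positive} line bundle is a product
of nonnegative powers of the generators $\underline{\mathcal L}_S$ of its
$K$-ring, in the notation of \cite{EL2}.

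\begin{corollary}
The following polynomials in $m$ have unimodal $h$-vectors satisfying
{\rm(\ref{eq:main})}, where $n$ is their degree:
\begin{itemize}
\item[\rm(i)] $\chi(X,\mathcal O(my_1,\dots,my_r))$, for $X$
multiplicity-free and $y\in\N^r$;
\item[\rm(ii)] $\underline\chi(M,\mathcal L^{\otimes m})$, for a loopless
matroid $M$ and a simplicially positive line bundle $\mathcal L$.
\end{itemize}
\end{corollary}

\begin{proof}
Both have the form (\ref{eq:weights}). For (i), $\rho(J)$ is the dimension
of the projection of $X$ to the factors indexed by $J$. The formula follows
from Brion's degeneration \cite{Bri}, see
\cite[Corollary 1.3 and \S2.2]{EL2}. For (ii), $\rho$ is the
dragon--Hall--Rado polymatroid of $M$, see \cite[Corollary 7.5]{LLPP} and
\cite[\S2.4]{EL2}.
\end{proof}

\subsection{Simon Newcomb's problem}

Simion \cite{Si} proved that the descent polynomial of the words with a
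given evaluation has real zeros. Setting $\delta=0$ in $\Gamma_\rho$ leads
to a version of this problem in which the evaluation varies. The proof is
shorter, since only nef classes occur.

\begin{theorem}
Let $\rho$ be a polymatroid of rank $n\ge1$ on $[r]$. Let $h_k$ be the
number of words on $1<\dots<r$ with $k-1$ descents whose evaluation is a
basis of $\rho$. Then $(h_k)$ is unimodal and satisfies
{\rm(\ref{eq:main})}.
\end{theorem}

\begin{proof}
As in Proposition \ref{prop:des}, $(h_k)$ is the $h$-vector of
$\Omega(m)=\Gamma_\rho(1^m;0)$, and its support is an interval containing
$1$. Let $2\le m\le n$, and let $Y$ be the fibre product over $\Pi_N$ of
$r$ copies of $\PP(\cF_m)$. The classes $\xi_i$, $\omega_m$, $\omega_{m+1}$
are nef, so
\[
 V=\frac1{(\dim Y)!}\int_Y
 (p_1\xi_1+\dots+p_r\xi_r+u\,\omega_m+v\,\omega_{m+1})^{\dim Y}
\]
is a Lorentzian polynomial \cite[Theorem 4.6]{BH}. Let
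$g=\sum_b\prod_i\xi_i^{\,b_i+m-1}$, the sum being over the bases of $\rho$.
Its support is M-convex and its coefficients are equal to $1$, so it is
dually Lorentzian by \cite[Theorem 3.10]{BH}. By the main theorem of
\cite{RSW}, the operator $g(\partial/\partial p)$ then preserves Lorentzian
polynomials. Applying it to $V$ and setting $p=0$, we see that the
quadratic form
\[
 \int_Yg\,(u\,\omega_m+v\,\omega_{m+1})^2
 =\int_{\Pi_N}\Gamma_\rho(x_1,\dots,x_m;0)\,(u\,\omega_m+v\,\omega_{m+1})^2
\]
is Lorentzian or zero, so its determinant is nonpositive. Its matrix is
$(q(c,c'))$ by Lemma \ref{lem:NT}. Lemmas \ref{lem:form} and \ref{lem:uni}
complete the proof.
\end{proof}

\end{document}
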